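# Weyl series for dielectric cavities in three dimensions: the full Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive three terms of Weyl's series for the electromagnetic resonances of a smooth strictly convex dielectric body, for every refraction index $n>1$. The surface and curvature coefficients are found in closed form, and the remainder is proved to be $O(\log k)$. Counting resonances by their real parts produces one more contribution, of the same order as the curvature term. It is fixed by the second moment of the widths and is not a local geometric quantity.

## I. Introduction

In an open dielectric cavity, resonances take the place of the eigenvalues of a closed one. For flat cavities, Maxwell's equations are usually approximated by two planar scalar problems. Two terms of Weyl's series for these problems were obtained by Bogomolny, Dubertrand and Schmit [1] for the TM polarization, and by Bogomolny and Dubertrand [2] for the TE polarization. The TE formula is derived semiclassically for the disk and tested numerically on other shapes. Higher terms are left open. The perimeter coefficient contains a term $\pm2n/\sqrt{n^2+1}$, whose sign depends on whether a family of resonances at Brewster's angle [3] is counted.

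The closest rigorous results also concern scalar waves. For strictly convex obstacles, Popov and Vodev [4] constructed resonances close to the real axis, Cardoso, Popov and Vodev [5] proved the leading Weyl term in a strip, and Galkowski [6] bounded the widths in terms of ray dynamics. For Maxwell's equations, Weyl's series is known for closed conducting cavities [7], and heat-kernel coefficients are known for the dielectric ball [8]. We know of no earlier surface or curvature term for the resonances of a three-dimensional dielectric body.

Here we treat the full vector problem. Let $\Omega\subset\mathbb R^3$ be a bounded nonmagnetic body of index $n>1$, whose boundary $\Gamma$ is smooth and has positive principal curvatures. Let $V$ be its volume, $S$ its area, and $\mathcal H=\frac12\int_\Gamma(\kappa_1+\kappa_2)\,dS$.

Fix $0<\delta<1/3$ and a large $k_0$. Let $k_j$ be the resonances, repeated with multiplicity, that satisfy $\operatorname{Re}k_j\ge k_0$ and $\operatorname{Im}k_j\ge-(\operatorname{Re}k_j)^\delta$. This excludes the exterior creeping modes, whose widths grow like $k^{1/3}$. Define

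$$N(k)=\sum_{\operatorname{Re}k_j\le k}1,\qquad Y(k)=\sum_{\operatorname{Re}k_j\le k}|\operatorname{Im}k_j|,\qquad M(k)=\sum_{\operatorname{Re}k_j\le k}|\operatorname{Im}k_j|^2 .$$

Averages are taken with any real $\rho\in C_c^\infty(0,\infty)$ of integral one: $\langle g\rangle(K)=\int g(Ku)\rho(u)\,du$.

**Our main result** is that, as $K\to\infty$,

$$\langle N\rangle(K)=\langle N_W\rangle(K)+\frac1{2K^2}\int\rho''(u)M(Ku)\,du+O(\log K),\tag{1}$$

where

$$N_W(k)=\frac{n^3Vk^3}{3\pi^2}+\frac{1+6n^2-n^4}{1+n^2}\,\frac{Sk^2}{16\pi}+c(n)\frac{\mathcal Hk}{4\pi^2},\tag{2}$$

$$c(n)=\frac{n^3}{n^2+1}-\frac{2n}3+\frac{n^2+1}{\sqrt{n^2-1}}\Big(\operatorname{arccosh}n-\frac\pi2\Big)-\frac{n^4+n^2+1}{(n^2+1)^{3/2}}\operatorname{arcsinh}n .\tag{3}$$

We also prove that the widths obey

$$|\operatorname{Im}k_j|\le C\log\operatorname{Re}k_j,\qquad \#\{j:\operatorname{Re}k_j\le k,\ |\operatorname{Im}k_j|\ge\gamma\}\le Ck^3e^{-c\gamma}\quad(\gamma\ge0).\tag{4}$$

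Hence the counted set depends on $\delta$ only through finitely many points. Moreover $M(k)=O(k^3)$, so the first two terms of (2) give $\langle N\rangle$ up to $O(K)$.

With the Fresnel coefficients and their logarithmic integrals

$$R_\alpha(w)=\frac{\sqrt{n^2-w}-\alpha\sqrt{1-w}}{\sqrt{n^2-w}+\alpha\sqrt{1-w}},\qquad \beta_\alpha=-\int_0^1\ln|R_\alpha|\,dw,\qquad \beta=\beta_1+\beta_{n^2},$$

we obtain

$$Y(k)\sim\frac{\beta Sk^3}{24\pi^2},\qquad \liminf_{k\to\infty}\frac{M(k)}{k^3}\ge\frac{\beta^2S^2}{192\pi^2n^3V}.\tag{5}$$

For the unit ball, the width term in (1) equals $\langle3vk\rangle+o(K)$, with

$$v=\frac1{12\pi}\sum_{\alpha=1,n^2}\int_0^1\frac{\ln^2|R_\alpha(w)|}{\sqrt{n^2-w}}\,dw .\tag{6}$$

Section II reduces the problem to the boundary. Section III evaluates two integrals attached to the sphere. In Sec. IV we prove that they determine the Weyl terms of every strictly convex body. Section V treats the widths and completes the proof. The operator estimates are proved in Appendices A and B.

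## II. Generalities

Let $\epsilon=n^2$ in $\Omega$ and $\epsilon=1$ outside. The magnetic field of a resonance is a nonzero outgoing solution of

$$\operatorname{curl}\epsilon^{-1}\operatorname{curl}B=k^2B,\qquad\operatorname{div}B=0 .$$

The multiplicity is the dimension of the root space. This space consists of the fields that are annihilated by a power of the operator minus $k^2$ and that, far from $\Omega$, are finite sums of $k$-derivatives of outgoing waves.

Following a standard device [9], we remove the divergence constraint. Let $L_v=\operatorname{curl}\epsilon^{-1}\operatorname{curl}-\nabla\epsilon^{-1}\operatorname{div}$ be defined by its quadratic form on $H^1(\mathbb R^3;\mathbb C^3)$, and let $L_s=-\epsilon^{-1}\Delta$. The map $B\mapsto\epsilon^{-1}\operatorname{div}B$ sends a root space of $L_v$ into that of $L_s$. Its kernel is the Maxwell root space. It is onto, since $-\nabla L_s^{-1}u$ is a preimage of $u$, where the inverse is taken in the root space. Thus, with multiplicities,

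$$\{\text{Maxwell resonances}\}=\{\text{resonances of }L_v\}-\{\text{resonances of }L_s\}.\tag{7}$$

Put $h=1/K$ and $z=hk$. For $f$ on $\Gamma$, let $u_i$ solve $(\Delta+n^2k^2)u_i=0$ inside, and let $u_e$ be the outgoing solution of $(\Delta+k^2)u_e=0$ outside, both with boundary value $f$. With $\nu$ the outer normal, set

$$\Lambda_if=h\partial_\nu u_i,\qquad\Lambda_ef=-h\partial_\nu u_e .$$

On vector fields these maps act on each Cartesian component. Integration by parts gives, for $f=B|_\Gamma$,

$$\int_\Omega\big(|\operatorname{curl}B|^2+|\operatorname{div}B|^2-|\nabla B|^2\big)=(\mathsf Df,f),\qquad(\mathsf Df)_j=\sum_i(\nu_j\partial_i-\nu_i\partial_j)f_i .$$

The same identity holds outside with the opposite sign. The operator $\mathsf D$ is tangential and symmetric. The interface conditions therefore become $Tf=0$, where

$$T(z)=\Lambda_i+\alpha\Lambda_e+\mathcal C .\tag{8}$$

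Three cases are needed, with $m$ denoting the number of components.

| Problem | $\alpha$ | $\mathcal C$ | $m$ |
|---|---|---|---|
| $L_v$ | $n^2$ | $(1-n^2)h\mathsf D$ | 3 |
| $L_s$ | $1$ | $0$ | 1 |
| Second Mie series of the unit ball | $n^2$ | $(1-n^2)h$ | 1 |

Root vectors correspond to Jordan chains of $T$. The resonances are therefore the zeros of $T$, with multiplicity in the sense of Gohberg and Sigal [10].

For real $z$ the homogeneous transmission problem has no nonzero solution. Indeed, the outgoing flux vanishes because $\mathcal C$ is symmetric, and Rellich's theorem and unique continuation apply.

However, $T$ has poles at the real points $d_i=h\omega_i/n$, where $\omega_i^2$ are the Dirichlet eigenvalues of $\Omega$. The residue is definite on the span of the normal derivatives of the eigenfunctions. The regular part of $T$, compressed to the orthogonal complement of this span, is injective, since a null vector would give a solution of the homogeneous problem. So each $d_i$ counts as a pole of the determinant exactly $m$ times.

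For these eigenvalues we use the known smoothed Weyl law [11]. For $\varphi\in C_c^\infty(0,\infty)$,

$$\sum_i\varphi(h\omega_i)=\int\varphi(hk)\,dN_D(k)+O(1),\qquad N_D(k)=\frac{Vk^3}{6\pi^2}-\frac{Sk^2}{16\pi}+\frac{\mathcal Hk}{6\pi^2}.\tag{9}$$

Let $\xi$ be the tangential momentum, and put

$$p=(|\xi|^2-n^2z^2)^{1/2},\qquad q=(|\xi|^2-z^2)^{1/2}.$$

We write $p_\pm$ for the root with positive real part when $\pm\operatorname{Im}z>0$. The root $q$ always has positive real part for $\operatorname{Im}z>0$ and is continued from there. For propagating waves, $p_\pm=\mp i|p|$ and $q=-i|q|$. The principal symbol of $T$ above or below the real axis is

$$\sigma_\pm=p_\pm+\alpha q+\mathcal C_0,$$

where $\mathcal C_0$ is the principal symbol of $\mathcal C$. In the scalar cases $\mathcal C_0=0$. In the vector case it is Hermitian, with eigenvalues $0$ and $\pm(n^2-1)|\xi|$. Since $(n^2-1)|\xi|^2=n^2q^2-p^2$, the vector symbol has

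$$\det\sigma=n^2(p+n^2q)(p+q)^2 .$$

In all cases $\sigma_+$ is invertible. The symbol $\sigma_-$ fails to be invertible only for $\alpha=n^2$, at Brewster's angle:

$$|\xi|^2=w_*z^2,\qquad w_*=\frac{n^2}{n^2+1}.$$

## III. Spherical cavity

On the unit sphere, the two scalar operators (8) are diagonal in the angular momentum $l$. Their zeros with $l\ge1$, taken $2l+1$ times, are the two Mie series of Maxwell resonances.

Put $|\xi|^2=h^2l(l+1)$. The recursion (A1) of Appendix A gives

$$\Lambda_i=p+h\Big(\frac{|\xi|^2}{2p^2}-1\Big)+\dots,\qquad\Lambda_e=q-h\Big(\frac{|\xi|^2}{2q^2}-1\Big)+\dots$$

Hence

$$\ln T=\ln\sigma+hF+O(h^2),\qquad F=\frac{|\xi|^2}2\,\frac{p^{-2}-\alpha q^{-2}}{p+\alpha q}.\tag{10}$$

Set $z=1$ and $w=|\xi|^2$, let $F_\pm$ be $F$ evaluated with $p_\pm$, and define

$$I_\alpha=\int_0^\infty\ln\frac{\sigma_-}{\sigma_+}\,dw,\qquad J_\alpha=\int_0^\infty(F_--F_+)\,dw .\tag{11}$$

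For the $+$ terms, the path passes below $w=1$ and $w=n^2$. For the $-$ terms, it passes below $1$ and above $w_*$ and $n^2$. Both integrands vanish for $w>n^2$. Section IV shows that these are the paths that occur.

Let $w_1=0$ and $w_{n^2}=w_*$. The modulus of $\sigma_-/\sigma_+$ is $1$ for $w>1$ and $|R_\alpha|$ for $w<1$. Its argument, followed along the path, is

$$\arg\frac{\sigma_-}{\sigma_+}=\begin{cases}2\arctan\big(|p|/\alpha|q|\big),&1<w<n^2,\\ \pi,&w_\alpha<w<1,\\ 2\pi,&0<w<w_\alpha .\end{cases}\tag{12}$$

The substitution $w=1+(n^2-1)\sin^2\theta$ and an integration by parts give

$$I_\alpha=-\beta_\alpha+i\pi\Big(\frac{n^2-1}{\alpha+1}+1+w_\alpha\Big).\tag{13}$$

For $J_\alpha$, write $F=G\cdot(p-\alpha q)$. The function $G$ is rational in $w$:

$$p^2G=\begin{cases}-\dfrac12-\dfrac1{2(w-1)},&\alpha=1,\\[2ex]\dfrac1{2(n^2+1)}-\dfrac{n^2}{2(w-1)}+\dfrac{n^2(n^4+n^2+1)}{2(n^2+1)^2(w-w_*)},&\alpha=n^2 .\end{cases}$$

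The detours around $1$ and $w_*$ contribute real numbers to $J_\alpha$, because the residues there are imaginary. The term $-\alpha Gq$ contributes at $w=n^2$ the amount

$$2\pi i\alpha\operatorname{Res}(Gq)=-\frac{i\pi n^2}{\alpha\sqrt{n^2-1}}.$$

In the term $Gp$ we put $w=n^2-t^2$. This gives

$$\operatorname{Im}J_\alpha=-4\,\mathrm{PV}\!\int_0^np^2G\,dt-\frac{\pi n^2}{\alpha\sqrt{n^2-1}}.$$

The two integrals needed are

$$\mathrm{PV}\!\int_0^n\frac{dt}{w-1}=\frac{\operatorname{arccosh}n}{\sqrt{n^2-1}},\qquad\mathrm{PV}\!\int_0^n\frac{dt}{w-w_*}=\frac{\sqrt{n^2+1}}{n^2}\operatorname{arcsinh}n .$$

Therefore

$$\tfrac12\operatorname{Im}(J_1+J_{n^2})=c(n)+\frac{2n}3 .\tag{14}$$

The connection with the planar problem is direct. Take $\alpha=n^2$ and integrate the phase (12) over a line, $w=t^2$. Dividing by $\pi$ and adding the Dirichlet term $-n$ gives

$$n+\frac{2n}{\sqrt{n^2+1}}-\frac4\pi\int_1^n\arctan\frac{n^2\sqrt{t^2-1}}{\sqrt{n^2-t^2}}\,dt .$$

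This is the coefficient $r_{\rm TE}$ of Ref. [2] with the plus sign. Here the sign is fixed by the side on which the path passes $w_*$.

## IV. Weyl terms

We work in the disk $U=\{|z-1|\le r\}$, with $r$ small and fixed, and write

$$\tau=|\operatorname{Im}z|,\qquad\tau_0=h^{1-\delta},\qquad P=-h^2\Delta_\Gamma .$$

The disk is shrunk slightly whenever the maximum principle or Cauchy's inequality is used.

A cutoff is a smooth function of $|\xi|$, identified with the same function of $\sqrt P$. The notation $\chi\prec\chi'$ means that $\chi'=1$ near $\operatorname{supp}\chi$. An operator is *negligible* if it is $O(h^\infty)$ between any two Sobolev spaces.

For $\mu=1,n$, choose cutoffs $\psi_\mu\prec\tilde\psi_\mu$ that equal one for $||\xi|-\mu|\le3\mu r$ and vanish for $||\xi|-\mu|\ge5\mu r$. They surround the two glancing sets. Lemma 1 of Appendix A gives

$$\Lambda_i=A_\pm+E_i\quad(\pm\operatorname{Im}z>0),\qquad\Lambda_e=A_e+E_e .$$

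The operators $A$ are pseudodifferential and holomorphic in $U$. On the lines $\tau=\tau_0$, the operators $E$ are small and concentrated near the glancing sets.

Let $\varphi$ be real, smooth and supported near $1$. Let $\tilde\varphi$ be an almost analytic extension supported in $U$, so that $\bar\partial\tilde\varphi=O(\tau^\infty)$ [12]. We compute $\sum\tilde\varphi(z_j)$ over the zeros $z_j$ of $T$ with $\operatorname{Im}z_j>-\tau_0$. Boundary operators were used to count complex eigenvalues in a related way in Refs. [13, 14].

### A. The determinant

Choose a compactly supported cutoff $\chi$ equal to one on a large interval. For a large constant $b$, put

$$T_0=(A_++\alpha A_e)(1-\chi)+\mathcal C+b\chi .$$

Its symbol has real part at least $c(1+|\xi|)$, so $T_0$ is invertible throughout $U$. By Lemma 1, $T-T_0$ is smoothing. Thus $\mathcal D=\det(T_0^{-1}T)$ is meromorphic for $\tau\le4\tau_0$, with the zeros and poles described in Sec. II.

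Lemma 1(iv) gives $\ln|\mathcal D|\le h^{-C}(1+1/d)$, where $d$ is the distance to the points $d_i$. Multiply $\mathcal D$ by $\prod(z-d_i)^m$, taken over the $O(h^{-3})$ nearby poles. By the maximum principle, the resulting holomorphic function is at most $\exp(h^{-C})$ in modulus. By Lemma 2(i), it is at least $\exp(-h^{-C})$ on the line $\operatorname{Im}z=\tau_0$.

Apply the Jensen and Borel–Carathéodory inequalities in disks centred on that line. They show that the number of zeros in the strip $\tau\le\tau_0$ is $O(h^{-C})$, and that so is the $L^1$ norm of $\mathcal D'/\mathcal D$ there. Stokes' formula now gives

$$\sum_j\tilde\varphi(z_j)-m\sum_i\varphi(d_i)=\frac1{2\pi i}\Big(\int_{\operatorname{Im}z=-\tau_0}-\int_{\operatorname{Im}z=\tau_0}\Big)\tilde\varphi\,\frac{\mathcal D'}{\mathcal D}\,dz+O(h^\infty).\tag{15}$$

We have $\mathcal D'/\mathcal D=\operatorname{tr}(T^{-1}T'-T_0^{-1}T_0')$. Take a compactly supported $\chi_0\succ\chi$. On both lines, $(1-\chi_0)T_0^{-1}(T-T_0)$ is negligible, so $\chi_0$ may be inserted in this trace. The function $\operatorname{tr}(\chi_0T_0^{-1}T_0')$ is holomorphic in $U$ and cancels between the lines up to $O(h^\infty)$. We may therefore replace $\mathcal D'/\mathcal D$ in (15) by

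$$\mathcal G=\operatorname{tr}(\chi_0T^{-1}T').$$

### B. Splitting of the lower line

The lower line cannot be moved up because of the resonances, or far down because of the creeping modes. However, the two glancing sets are disjoint, and their contributions can be continued in opposite directions.

Choose $\tilde\psi_1\prec\chi_1\prec\chi'\prec\tilde\chi$, all supported in $||\xi|-1|\le10r$, and put $\chi_2=\chi_0-\chi_1$. Define

$$T_\uparrow=i(1-\tilde\chi^2)+\tilde\chi(A_-+\alpha\Lambda_e+\mathcal C)\tilde\chi,\qquad T_\downarrow=\Lambda_i+\alpha A_e+\mathcal C .$$

By Lemma 2, $T_\uparrow$ is holomorphic and invertible on and above the lower line. The same holds for $T_\downarrow$ on and below it.

On the line itself, $\chi'(T-T_\uparrow)$ and $(1-\tilde\psi_1)(T-T_\downarrow)$ are negligible. By Cauchy's inequality, so are their $z$-derivatives. The resolvent identity and Lemma 2(iv) then give $\mathcal G=\mathcal G_\uparrow+\mathcal G_\downarrow+O(h^\infty)$, where

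$$\mathcal G_\uparrow=\operatorname{tr}(\chi_1T_\uparrow^{-1}T_\uparrow'),\qquad\mathcal G_\downarrow=\operatorname{tr}(\chi_2T_\downarrow^{-1}T_\downarrow').$$

The functions $\mathcal G$ and $\mathcal G_\uparrow$ are holomorphic and $O(h^{-C})$ above their lines of integration. The function $\mathcal G_\downarrow$ has these properties below its line. Stokes' formula converts each line integral into an area integral against $\bar\partial\tilde\varphi$. For any fixed $\eta>0$, the region $\tau<h^\eta$ contributes $O(h^\infty)$.

### C. Locality

For $\tau\ge h^\eta$ with $\eta$ small, Lemma 1(iii) shows that $T$, $T_\uparrow$ and $T_\downarrow$ are pseudodifferential in their respective half-disks. Their symbols and inverse symbols, with all derivatives, are bounded by powers of $1/\tau$. The symbolic calculus [12] expands each trace as

$$h^{-2}g_0(z)+h^{-1}g_1(z)+O(\tau^{-C}),\tag{16}$$

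where $g_0$ and $g_1$ are holomorphic and $O(\tau^{-C})$. The factor $\bar\partial\tilde\varphi$ absorbs all powers of $1/\tau$. So each line integral equals, up to $O(1)$, the pairing of $\varphi$ with the boundary value of the first two terms of (16). The boundary value is taken from above for $\mathcal G$ and $\mathcal G_\uparrow$, and from below for $\mathcal G_\downarrow$.

Each $g_j$ is the integral over $\Gamma$ of a term in the expansion of a kernel on the diagonal. We evaluate this term at $x\in\Gamma$ in geodesic normal coordinates, with Cartesian axes adapted to the tangent plane.

At leading order it is independent of the surface. At the next order it involves only the first tangential derivatives of the metric, the normal derivative of the metric, and the first derivatives of $\nu$. The first of these vanish at $x$, and the other two are given by the second fundamental form. The term is therefore a universal linear function of that form. By rotation invariance, it is a multiple of the mean curvature.

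We conclude that the right-hand side of (15) equals

$$h^{-2}S\,b_0(\varphi)+h^{-1}\mathcal H\,b_1(\varphi)+O(1),\tag{17}$$

where $b_0$ and $b_1$ do not depend on the body. The cutoffs can be chosen identically for $\Omega$ and for the unit ball. By (7), the Maxwell resonances satisfy (17) with $m=2$ in (15), and the coefficients may be computed on the ball.

### D. The coefficients

For the scalar operators on the sphere, all the operators above can be taken to be functions of $P$. We use (10) and

$$\sum_l(2l+1)\,g\big(h^2l(l+1)\big)=h^{-2}\int_0^\infty g(w)\,dw+O(1).$$

Each trace is then $h^{-2}\int\chi_j\,\partial_z(\ln\sigma+hF)\,d|\xi|^2$, up to the remainder in (16).

Substitute $w=|\xi|^2/z^2$. A boundary value from above corresponds to a path below the real $w$ axis, and conversely. Since $\chi_1$ is supported near $w=1$, we obtain exactly the paths in (11). By homogeneity, the right-hand side of (15) becomes

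$$\frac1{2\pi i}\int\varphi(hk)\,d(I_\alpha k^2+J_\alpha k)+O(1).$$

It remains to remove $l=0$, which is absent from the Mie series. Its equation is $n\cot nk=i\alpha$. The roots lie on a horizontal line with spacing $\pi/n$, so each polarization loses $nk/\pi$. The ball is thus described by the complex counting function

$$2N_D(nk)+\frac1{2\pi i}\sum_{\alpha=1,n^2}(I_\alpha k^2+J_\alpha k)-\frac{2nk}\pi .$$

By (9), (13) and (14), its real part is

$$\frac{4n^3k^3}{9\pi}+\frac{1+6n^2-n^4}{4(1+n^2)}k^2+\frac{c(n)}\pi k .$$

The unit sphere has $S=\mathcal H=4\pi$. Hence (17) gives, for the Maxwell resonances of $\Omega$,

$$\sum_j\tilde\varphi(hk_j)=\int\varphi(hk)\,d\Big[N_W(k)+i\frac{\beta Sk^2}{8\pi^2}+ic'\mathcal Hk\Big]+O(1),\tag{18}$$

with a real constant $c'$. Rescaling and a partition of unity extend (18) to every $\varphi\in C_c^\infty(0,\infty)$.

## V. Broad resonances and the width term

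Lemma 2(ii) gives the first bound in (4). Write $hk_j=x_j+iy_j$, so that $y_j=O(h\log(1/h))$.

We know from Sec. IV A that $N(k)=O(k^a)$ for some $a$. Since $\operatorname{Re}\tilde\varphi(hk_j)=\varphi(x_j)+O(y_j^2)$, Eq. (18) replaces $a$ by $\max(3,a-1)$. Iterating gives $N(k)=O(k^3)$.

### A. Resonances near Brewster's angle

The logarithmic bound on the widths does not suffice to show that $M=O(k^3)$. We count the broad resonances by a Jensen-type argument, as is done for damped waves [15]. By (7), it is enough to count the zeros of the vector operator.

Lemma 2(v) supplies a holomorphic matrix $W=\lambda(P)\Pi+O(\varepsilon)$, with $\varepsilon=h+e^{-c\tau/h}$, whose determinant vanishes at these zeros. Here $\Pi$ projects on a fixed window around $|\xi|=\sqrt{w_*}$. On this window,

$$|\lambda|\ge c\big(\big||\xi|-\sqrt{w_*}\operatorname{Re}z\big|+\tau\big).$$

Put $u=\ln|\det W/\det(\lambda(P)\Pi)|$. A bounded interval of length $h$ contains $O(h^{-1})$ eigenvalues of $\sqrt P$ [16]. Hadamard's inequality and $\ln(1+t)\le\sqrt t$ give

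$$u\le\sum\ln\big(1+C\varepsilon/|\lambda|\big)\le Ch^{-2}\sqrt\varepsilon .\tag{19}$$

For $\tau_0\le\tau\le4\tau_0$, the matrix $W\lambda(P)^{-1}-1$ has norm $O(h^\delta)$ and trace norm $O(h^{-1}\log(1/h))$. Hence $|u|+\tau_0|\nabla u|=O(h^{-1}\log(1/h))$ on the line $\tau=3\tau_0$.

Let $\gamma\ge\gamma_0$, with $\gamma_0$ as in Lemma 1. In the rectangle $|x-1|\le r/2$, $\gamma h\le\tau\le3\tau_0$ of the lower half-plane, where $x=\operatorname{Re}z$, use the harmonic function

$$\Theta=\frac r\pi\cos\frac{\pi(x-1)}r\,\sinh\frac{\pi(\tau-\gamma h)}r .$$

It is nonnegative and vanishes on the top and on the two vertical sides. Green's formula expresses $2\pi\sum\Theta$, summed over the zeros, as a boundary integral. On those three sides only the upper bound (19) is needed.

- The top contributes at most $Ch^{-2}(h^{1/2}+e^{-c\gamma/2})$.
- The vertical sides contribute at most $Ch^{-2}\tau_0^2$.
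- The bottom contributes at most $Ch^{-1}\log(1/h)$.

A zero with $|x-1|\le r/4$ and $\tau\ge(\gamma+1)h$ has $\Theta\ge ch$. The number of such zeros is therefore at most $Ch^{-3}(h^{1/2}+e^{-c\gamma/2})$.

No zeros occur for $\gamma>C\log(1/h)$, so $h^{1/2}$ can be absorbed by decreasing $c$. Summing over a geometric sequence of windows proves (4); bounded $\gamma$ is covered by $N=O(k^3)$. In particular, every moment of the widths up to frequency $k$ is $O(k^3)$.

### B. Counting by real parts

Taylor's formula gives

$$\operatorname{Re}\tilde\varphi(hk_j)=\varphi(x_j)-\tfrac12y_j^2\varphi''(x_j)+O(y_j^4).$$

By (4), the remainders add up to $O(h)$. The real part of (18) is thus

$$\int\varphi(k/K)\,dN=\int\varphi(k/K)\,dN_W+\frac12\int\partial_k^2[\varphi(k/K)]\,dM+O(1).\tag{20}$$

Let $f(u)=\int_u^\infty\rho$, and take $\varphi(u)=f(u)-f(2u)$, which lies in $C_c^\infty(0,\infty)$. Add (20) over the $O(\log K)$ scales $K,K/2,K/4,\dots$ The sum telescopes and gives (20) with $f$ in place of $\varphi$ and with remainder $O(\log K)$. An integration by parts yields (1).

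In the same way, $\operatorname{Im}\tilde\varphi(hk_j)=y_j\varphi'(x_j)+O(|y_j|^3)$, and the imaginary part of (18) telescopes to

$$\int\rho(k/K)\,dY=\frac{\beta S}{8\pi^2}\int\rho(k/K)\,k^2dk+O(K^2).$$

Since $N$ and $Y$ are monotone, approximating indicator functions gives $N\sim n^3Vk^3/(3\pi^2)$ and the first relation in (5). The second follows from the Cauchy–Schwarz inequality $M\ge Y^2/N$.

If $M(k)\sim vk^3$, the width term in (1) is $\langle3vk\rangle+o(K)$. In general, divide the width term by $\langle k\rangle$ and average over $\log K$. Up to $o(1)$, the result is three times the logarithmic mean of $M(k)/k^3$.

Now consider ellipsoids with semi-axes $1,1,a$ and let $a\to0$. Both $S$ and $\mathcal H$ stay bounded, while the lower bound in (5) diverges. Consequently, *no formula of the form $\mathrm{const}(n)\,\mathcal Hk$ can give the third term of $\langle N\rangle$ for all strictly convex bodies.*

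### C. The ball

Let $w=(l+\frac12)^2/(\operatorname{Re}k)^2$ stay in a compact subset of $(0,n^2)\setminus\{w_*,1\}$, and let $\operatorname{Im}k$ be bounded. Debye's expansions turn each Mie equation into

$$R_\alpha(w)e^{2i\Phi}=1+o(1),\qquad\partial_k\Phi=\sqrt{n^2-w},$$

where $|R_\alpha|=1$ for $w>1$. By Rouché's theorem, there is a string of simple zeros with asymptotic spacing $\pi/\sqrt{n^2-w}$ and with

$$\operatorname{Im}k=\frac{\ln|R_\alpha(w)|}{2\sqrt{n^2-w}}+o(1).$$

For each polarization, asymptotically $(K^3/3\pi)\sqrt{n^2-w}\,dw$ of these zeros have $\operatorname{Re}k\le K$ and parameter in $dw$. Integrating over $w$ exhausts the volume term. The omitted resonances thus form an arbitrarily small fraction, and by (4) they contribute arbitrarily little to $M(K)/K^3$. This proves $M\sim vk^3$ with $v$ given by (6).

Since $R_{n^2}(w_*)=0$, a positive fraction of the resonances lies below any fixed horizontal line. No such line can separate off a Brewster family without also changing the volume term.

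## VI. Summary

We have proved the three-term law (1)–(3) for the Maxwell resonances of smooth strictly convex dielectric bodies. Compared with the planar two-term formula of Ref. [2], it requires no reduction to scalar waves, contains one more order, and has a proved remainder. The surface coefficient can be written as

$$2+2w_*-\frac{(n^2-1)^2}{n^2+1}.$$

The term $2w_*$ is due to Brewster's angle. The last fraction is the combination that appears in the surface heat-kernel coefficient of the ball [8]. At the next order an open cavity differs from a closed one, since the curvature term is accompanied by a nonlocal term that depends on the widths.

The law concerns the averaged counting function. We have not treated the periodic-orbit oscillations, or bodies with edges or flat faces. The existence of $\lim M(k)/k^3$ is proved only for the ball.

## Appendix A: Dirichlet-to-Neumann maps

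We use two published results.

**Interior approximation** (Vodev [17], Theorem 1.1 and Proposition 4.1). On a smooth compact manifold with boundary, for any $a,\eta>0$, there is $\gamma_0$ such that $\|\Lambda_i-p(P)\|\le a$ for $\gamma_0h\le\tau\le h^\eta$ and small $h$. Here $\operatorname{Re}p>0$, and norms are taken on $L^2(\Gamma)$. If a cutoff $\chi$ is supported in the propagating region, then in the same range

$$\|(\Lambda_i-p(P))\chi\|\le C(h+e^{-c\tau/h}).$$

**Exterior bound** (Hargé–Lebeau and Sjöstrand–Zworski [18]; see also [19]). Outside a smooth strictly convex obstacle, the Dirichlet operator $-h^2\Delta-z^2$, complex scaled up to the boundary, has an inverse of norm $O(h^{-2/3})$ for $z\in U$ with $-ch^{2/3}\le\operatorname{Im}z\le\tau_0$. Outgoing solutions continue to the scaled contour with the same Cauchy data.

Subtracting an extension of the boundary value and using elliptic regularity, we deduce from the second result that $\Lambda_e$ is holomorphic in this strip, with $\|\Lambda_e\|_{H^2\to L^2}\le h^{-C}$.

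**Lemma 1.** *There are semiclassical pseudodifferential operators $A_\pm$ and $A_e$, holomorphic in $U$, with principal symbols $(1-\psi_n)p_\pm$ and $(1-\psi_1)q$. The symbols of $A_+$ and $A_-$ agree for large $|\xi|$. For small $h$, the following statements hold. The constant in the bounds $C\sqrt r$ is independent of $r$.*

*(i) For $\tau\ge\tau_0/2$, the operator $E_i-\tilde\psi_nE_i\tilde\psi_n$ is negligible and $\|E_i\|\le C\sqrt r$. For $\operatorname{Im}z\ge-4\tau_0$, the operator $E_e-\tilde\psi_1E_e\tilde\psi_1$ is negligible and $\|E_e\|\le C\sqrt r$.*

*(ii) There is $\gamma_0$ such that, for $\gamma_0h\le\tau\le4\tau_0$, we have $\|E_i\|\le C\sqrt r$. In this range, $\|E_i\chi\|=O(h+e^{-c\tau/h})$ for cutoffs supported in $|\xi|<1$.*

*(iii) To any prescribed order in $h$, there is $\eta>0$ such that $\Lambda_i$ is pseudodifferential for $\tau\ge h^\eta$. The same holds for $\Lambda_e$ when $\operatorname{Im}z\ge h^\eta$. The symbols are given by (A1), and their terms and remainders are bounded by powers of $1/\tau$.*

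*(iv) For $\tau\le4\tau_0$, the operator $\Lambda_i-A_+$ is smoothing, with norms at most $h^{-C}(1+1/d)$.*

*Proof.* We treat both sides together, with $\mu=n$ inside and $\mu=1$ outside. For the moment take $\operatorname{Im}z>0$ on the outside. Let $s$ be the distance from $\Gamma$, and write $h^2\Delta=h^2\partial_s^2+h^2\kappa\partial_s-P_s$. Then

$$h^2\Delta+\mu^2z^2=(h\partial_s+h\kappa-\mathcal A)(h\partial_s+\mathcal A)$$

provided that

$$\mathcal A^2=P_s-\mu^2z^2+h\,\partial_s\mathcal A+h\kappa\mathcal A .\tag{A1}$$

We solve (A1) by a symbol $\sum h^ja_j$, with $a_0=(|\xi|_s^2-\mu^2z^2)^{1/2}$ and $\operatorname{Re}a_0\ge c\tau$. Each $a_j$ is a polynomial in $a_0^{\pm1}$, $\xi$ and $z$ with smooth coefficients. Away from glancing it is holomorphic in $U$. We define $A_\pm$ and $A_e$ by multiplying these symbols at $s=0$ by $1-\psi_\mu$.

In the elliptic region $|\xi|>\mu(1+3r)$, and for all $\xi$ when $\tau\ge h^\eta$, this is the standard parametrix of an elliptic boundary problem with a parameter [20]. Its errors pass through the Dirichlet resolvent. This gives (iii), and together with elliptic regularity it gives (iv).

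It remains to treat bounded nonglancing momenta for $\tau\ge\tau_0/2$. Let $u$ be the exact solution with boundary value $f$. Take nested cutoffs $X_1\prec X_2\prec\cdots$ in $(s,|\xi|)$, supported in a thin collar and away from glancing. Put $v_j=X_j(h\partial_s+\mathcal A)u$. The factorization gives

$$(h\partial_s+h\kappa-\mathcal A)v_j=O(h)v_{j+1}+O(h^\infty)f .$$

Extend $\mathcal A$ beyond the supports, keeping $\operatorname{Re}a_0\ge c\tau$. The sharp Gårding inequality gives $\operatorname{Re}\mathcal A\ge c\tau-Ch$. Pairing the equation with $v_j$ and integrating in $s$, we find

$$h\|v_j(0)\|^2+\tau\|v_j\|^2\le C\frac{h^2}\tau\|v_{j+1}\|^2+O(h^\infty)\|f\|^2 .$$

Each step gains a factor $h/\tau=O(h^\delta)$, and $u$ is polynomially bounded. Hence $v_1(0)=X_1(\mathcal A(0)-\Lambda)f=O(h^\infty)$. The maps $\Lambda$ are symmetric for the bilinear pairing, so the cutoff can be placed on either side. This proves the localization in (i), except for $\Lambda_e$ below the line $\operatorname{Im}z=\tau_0$.

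On $\operatorname{supp}\psi_n$ we have $|p|\le C\sqrt r$, and likewise for $q$ on $\operatorname{supp}\psi_1$. The norm bounds for $E_i$ in (i) and (ii) now follow from Vodev's estimates and from (iii). For $\operatorname{Im}z\ge\tau_0$, the outgoing solution decays exponentially away from $\Gamma$. So $\Lambda_e$ differs negligibly from the corresponding map for a large bounded shell, to which the same estimates apply.

Finally we continue $E_e$ downwards, using the maximum principle as in Ref. [21]. Consider the strip $-ch^{2/3}\le\operatorname{Im}z\le\tau_0$. At a point with $\operatorname{Im}z\ge-4\tau_0$, the bottom and the vertical sides have harmonic measure $\omega=O(h^{1/3-\delta})$. By the two-constants theorem, a bound $b$ on the top and a bound $h^{-C}$ in the strip give $b^{1-\omega}h^{-C\omega}$ at this point. Here $h^{-C\omega}\to1$.

Applied to $\tilde\psi_1E_e\tilde\psi_1$, this preserves the norm bound. Applied to the matrix elements of $E_e-\tilde\psi_1E_e\tilde\psi_1$ in an eigenbasis of $P$, it preserves their rapid decay in $h$ and in both indices. ∎

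## Appendix B: Inversion of the boundary operator

**Lemma 2.** *For small $r$ and then small $h$, the following statements hold in $U$.*

*(i) $\|T^{-1}\|\le C$ for $\operatorname{Im}z\ge\tau_0/2$.*

*(ii) $\|T^{-1}\|\le C/\tau$ for $C_0h\log(1/h)\le-\operatorname{Im}z\le4\tau_0$. Also $\|T_\downarrow^{-1}\|\le C/\tau$ for $\operatorname{Im}z\le-\tau_0/2$.*

*(iii) $\|T_\uparrow^{-1}\|\le C$ for $\operatorname{Im}z\ge-4\tau_0$.*

*(iv) On the lower line, $\chi_1T_\uparrow^{-1}(1-\chi')$ and $\chi_2T_\downarrow^{-1}\tilde\psi_1$ are $O(h^\infty)$.*

*(v) For $\alpha=n^2$ and $\gamma_0h\le-\operatorname{Im}z\le4\tau_0$, there is a matrix $W$ with the properties stated in Sec. V A. Each zero of $T$ is a zero of $\det W$ of at least the same multiplicity.*

*Proof.* The operators $T$ and $T_\downarrow$ are elliptic of order one, with positive definite symbol at infinity. They have index zero, so a left inverse is an inverse.

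Let $\sigma^\circ$ be the principal symbol of $A_\pm+\alpha A_e+\mathcal C$. It differs from $\sigma_\pm$ by $O(\sqrt r)$, and only near glancing. Define

$$\lambda=\frac{|\xi|^2-w_*z^2}{|\xi|^2+1}$$

in the lower half-disk when $\alpha=n^2$, and put $\lambda=1$ otherwise. Since

$$(p+n^2q)(p-n^2q)=(n^4-1)(w_*z^2-|\xi|^2),$$

the symbol $\lambda(\sigma^\circ)^{-1}$ is smooth, holomorphic in $z$, and bounded independently of $r$. Let $Q$ be its quantization. Then

$$QT=\lambda(P)+E,\qquad E=Q(E_i+\alpha E_e)+O(h),\qquad\|E\|\le C\sqrt r .$$

When $\lambda=1$, a Neumann series inverts $QT$. This proves (i), and also (ii) for $\alpha=1$.

Otherwise, let $\Pi$ be the spectral projector of $\sqrt P$ on a small interval around $\sqrt{w_*}$, chosen independently of $r$. Off this interval, $|\lambda|\ge c$. Hence $(1-\Pi)QT(1-\Pi)$ has a bounded inverse for small $r$. By Lemma 1, $E\Pi=O(\varepsilon)$. The Schur complement of $QT$ on the range of $\Pi$ is therefore

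$$W=\lambda(P)\Pi+O(\varepsilon).$$

Every Jordan chain of $T$ is one of $QT$, which proves (v).

If $\tau\ge C_0h\log(1/h)$, then $\varepsilon\ll\tau\le C|\lambda|$, and so $\|W^{-1}\|\le C/\tau$. The same argument applies to $T_\downarrow$ in its whole region, with $E_e$ omitted and $\varepsilon=h$. This proves (ii).

On $\operatorname{supp}\tilde\chi$ we have $\operatorname{Im}p_-\ge c$. Also $\|\tilde\chi\Lambda_e\tilde\chi\|\le C\sqrt r$, and $\mathcal C$ is symmetric. Thus $\operatorname{Im}(T_\uparrow f,f)\ge c\|f\|^2$, which proves (iii).

For (iv), let $X$ be $T_\uparrow$ or $T_\downarrow$. Choose cutoffs $\zeta_1\prec\zeta_2\prec\cdots$ that equal one on the support of the left factor and vanish on that of the right factor. They can be taken constant near $\operatorname{supp}\tilde\psi_1$ and near $\operatorname{supp}\tilde\psi_n$. By Lemma 1(i), $[X,\zeta_j]=O(h)\zeta_{j+1}$ up to a negligible operator. Let $u$ be $X^{-1}$ applied to the right factor times $f$. Then

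$$\|\zeta_ju\|\le C\frac h{\tau_0}\|\zeta_{j+1}u\|+O(h^\infty)\|f\| .$$

Iteration completes the proof. ∎
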